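\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,hyperref}
\title[Relations among quantum invariants of homology spheres]{On Habiro's eighth-root conjecture and the algebraic relations among the quantum invariants of homology spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}

\makeatletter
\@namedef{subjclassname@2020}{\textup{2020} Mathematics Subject Classification}
\makeatother

\begin{document}


\subjclass[2020]{57K31, 57K16, 11R18}

\keywords{Witten--Reshetikhin--Turaev invariants, Habiro ring, integral homology spheres, roots of unity}

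\begin{abstract}
The $SU(2)$ Witten--Reshetikhin--Turaev invariants of an integral homology sphere are the values at roots of unity of a single $q$-series, constructed by Habiro. At roots of order $1$, $2$, $3$, and $6$ the value is $1$, and at order $4$ it is a sign. In 2006 Habiro conjectured a further restriction at order $8$. We prove his conjecture, and we show that each value at order $10$ is the square of a value at order $5$. We then prove that this list is complete: it generates all polynomial relations among the invariants at all roots of unity. We also show that the values at $e^{2\pi i/N}$ are dense in the complex plane exactly when $N\notin\{1,2,3,4,6,8\}$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\zeta_N:=e^{2\pi i/N}$, let $q$ be an indeterminate, and write
\begin{equation*}
(x)_n:=\prod_{j=0}^{n-1}(1-q^jx),\qquad \widehat{\Z[q]}:=\varprojlim_n \Z[q]/\big((q)_n\big).
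\end{equation*}
An element of $\widehat{\Z[q]}$ has a value in $\Z[\zeta]$ at each root of unity $\zeta$, and evaluation commutes with the Galois action. By a \emph{homology sphere} we mean a closed oriented $3$-manifold $M$ with $H_1(M;\Z)=0$. Its Casson invariant, normalized as in \cite{H}, is denoted by $\lambda(M)$.

Following Witten \cite{Wi}, Reshetikhin and Turaev \cite{RT} constructed an $SU(2)$ invariant of $3$-manifolds at each root of unity. Murakami \cite{Mu} proved that for homology spheres the invariants at roots of odd prime order are algebraic integers. Habiro \cite{H} then attached to every homology sphere an element $J_M\in\widehat{\Z[q]}$ whose value $J_M(\zeta)$ is the Witten--Reshetikhin--Turaev invariant for every root of unity $\zeta$. It satisfies $J_{S^3}=1$ and $J_{M\# M'}=J_MJ_{M'}$. For the Poincar\'e sphere $P$, suitably oriented,
\begin{equation}
J_P(q)=\frac{1}{1-q}\sum_{n\ge0}q^n(q^{n+1})_{n+1}.\label{equation:poincare}
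\end{equation}

The values at different roots of unity are thus linked by congruences, and the values on a suitable infinite set determine all the others \cite[Section 1]{H}. A few exact identities also hold for every $M$. By Kirby and Melvin \cite{KM}, see also \cite[Section 12]{H}, we have
\begin{align}
J_M(\zeta)&=1 \quad\text{if $\zeta$ has order $1$, $2$, $3$, or $6$},\label{equation:old-1}\\
J_M(i)&=J_M(-i)=(-1)^{\lambda(M)}.\label{equation:old-2}
\end{align}

Put $\tilde\tau_N(M):=\zeta_N^{-6\lambda(M)}J_M(\zeta_N)$. At eighth roots of unity, Habiro proved the following congruence.

\begin{proposition}\cite[Proposition 12.23]{H}\label{proposition:habiro}
For every homology sphere $M$,
\begin{equation*}
\tilde\tau_8(M)-1\in 2(\zeta_8-1)\Z[\zeta_8].
\end{equation*}
\end{proposition}

\noindent He conjectured \cite[Conjecture 12.24]{H} that this lattice of rank four can be replaced by the lattice of rank two spanned by $4$ and $2\sqrt2$. No congruence can lower the rank, so the conjecture predicts an exact identity beyond (\ref{equation:old-1}) and (\ref{equation:old-2}). We prove that identity, together with a second one at tenth roots of unity.

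\begin{theorem}\label{theorem:identities}
Let $\zeta$ be a primitive eighth root of unity and $\xi$ a primitive fifth root of unity. For every homology sphere $M$ we have
\begin{align}
J_M(\zeta^{-1})&=J_M(i)J_M(\zeta),\label{equation:eighth}\\
J_M(-\xi^2)&=J_M(\xi)^2.\label{equation:tenth}
\end{align}
\end{theorem}

\begin{corollary}\label{corollary:conjecture}
Habiro's conjecture is true: for every homology sphere $M$,
\begin{equation*}
\tilde\tau_8(M)-1\in 4\Z+2\sqrt2\,\Z.
\end{equation*}
\end{corollary}

\noindent As an illustration, (\ref{equation:poincare}) gives $J_P(\zeta_8)=i(1+2\sqrt2)$ and
\begin{equation*}
J_P(\xi)=\xi+\xi^2-\xi^4,\qquad J_P(-\xi^2)=-2-2\xi+\xi^2+3\xi^3+\xi^4.
\end{equation*}

Are there further identities at higher orders, perhaps involving many roots of unity at once? Our main theorem says that there are none.

\begin{theorem}\label{theorem:main}
Take an indeterminate $X_\zeta$ for each root of unity $\zeta$. The ideal of all complex polynomials in the $X_\zeta$ that vanish at $X_\zeta=J_M(\zeta)$ for every homology sphere $M$ is generated by
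\begin{gather*}
X_\zeta-1\quad(\zeta\text{ of order }1,2,3,6),\qquad X_i-X_{-i},\qquad X_i^2-1,\\
X_{\zeta^{-1}}-X_iX_\zeta\quad(\zeta\text{ of order }8),\qquad X_{-\xi^2}-X_\xi^2\quad(\xi\text{ of order }5).
\end{gather*}
In particular, the invariants $J_M(\zeta)$, for all $\zeta$ whose order is not $1$, $2$, $3$, $4$, $6$, $8$, or $10$, are algebraically independent functions of $M$.
\end{theorem}

The two identities are derived from coincidences of link invariants that are known in other settings. Lickorish \cite{Li} observed that the square of the Jones polynomial is a specialization of the Kauffman polynomial. The resulting relation between tenth and fifth roots of unity appears in the knot polynomial identities of Morrison, Peters, and Snyder \cite{MPS}, and in Fendley and Krushkal's proof of Tutte's golden identity \cite{FK}. Identity (\ref{equation:tenth}) is its counterpart for homology spheres. Behind (\ref{equation:eighth}) is the time-reversal symmetry of the integer-spin part of $SU(2)$ at level six, which Fidkowski, Chen, and Vishwanath \cite{FCV} used in the study of topological superconductors. We give short direct proofs of the link identities that we need.

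Most of the work goes into Theorem \ref{theorem:main}. Since $J_M$ is multiplicative, it is enough to exclude relations between monomials. To do so we tie a long connected sum of torus knots into each component of a surgery link. At every root of unity under consideration, one color and its mirror color then dominate the surgery formula. The first correction term has a rate of decay that determines the order of the root of unity, and its coefficient separates the Galois conjugates.

Two additional results are stated in Section \ref{section:additional}, and background on quantum invariants is collected in Section \ref{section:prelim}. Section \ref{section:tech-odd} treats odd colors, and Section \ref{section:tech-torus} contains the asymptotic calculation. Identity (\ref{equation:eighth}) and Corollary \ref{corollary:conjecture} are proved in Section \ref{section:eighth}, identity (\ref{equation:tenth}) in Section \ref{section:tenth}, and Theorem \ref{theorem:main} in Section \ref{section:main}. The additional results are proved in Section \ref{section:more}.

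\section{Additional results}\label{section:additional}

Confirming a conjecture of Larsen and Wang \cite{LW}, Wong \cite{Wo} showed that for a prime $N\ge5$ the $SO(3)$ invariants of closed $3$-manifolds are dense in $\CC$. Our method answers the density question for homology spheres at every $N$.

\begin{theorem}\label{theorem:density}
The set of values $J_M(\zeta_N)$, as $M$ ranges over all homology spheres, is dense in $\CC$ if and only if $N\notin\{1,2,3,4,6,8\}$. For $N=8$ its closure is $\R\cup i\R$.
\end{theorem}

Habiro notes that his conjecture forces the numbers $\tilde\tau_8(M)-1$ to span a proper $\Q$-subspace of $\Q(\zeta_8)$. Apart from the orders in (\ref{equation:old-1}) and (\ref{equation:old-2}), this happens at no other order.

\begin{theorem}\label{theorem:span}
Let $N\notin\{1,2,3,4,6\}$. The $\Q$-span of the numbers $\tilde\tau_N(M)-1$ is $\Q(\sqrt2)$ if $N=8$, and it is $\Q(\zeta_N)$ otherwise.
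\end{theorem}

\section{Preliminaries}\label{section:prelim}

General references for this section are \cite{RT}, \cite{KM}, and \cite[Sections 5, 11]{H}. Put
\begin{equation*}
[k]:=\frac{q^{k/2}-q^{-k/2}}{q^{1/2}-q^{-1/2}},\qquad \theta_k:=q^{(k^2-1)/4}.
\end{equation*}
Let $V_k$ be the $k$-dimensional irreducible representation of quantum $\mathfrak{sl}_2$; we call it the \emph{color} $k$. A framed link $L\subset S^3$ with $\ell$ components has colored Jones polynomials $J_L(V_{k_1},\dots,V_{k_\ell})\in\Z[q^{\pm1/4}]$, normalized so that the $0$-framed unknot of color $k$ has the value $[k]$. We extend $J_L$ multilinearly, and we write $J_L(W)$ when all components carry $W$. For a $0$-framed knot $K$ we put $J'_K(k):=J_K(V_k)/[k]$.

We use the following standard rules.
\begin{itemize}
\item Raising the framing of a component of color $k$ by one multiplies $J_L$ by $\theta_k$.
\item Adding a $0$-framed meridian of color $j$ to a component of color $k$ multiplies $J_L$ by $[jk]/[k]$.
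\item Tying $K$ into a component of color $k$ multiplies $J_L$ by $J'_K(k)$.
\item A component colored by a product of representations may be replaced by parallel copies colored by the factors.
\item The polynomial $J_L(V_{k_1},\dots,V_{k_\ell})$ is divisible by each $[k_j]$, and it lies in $\Z[q^{\pm1}]$ if all $k_j$ are odd.
\end{itemize}
In the representation ring we have
\begin{equation}
V_{k+2}=(V_3-1)V_k-V_{k-2}\qquad(k\ge3),\label{equation:recurrence}
\end{equation}
so each odd color is a polynomial in $V_3$ with integer coefficients.

Now let $\zeta$ have order $N\ge2$, and specialize $q^{1/4}$ to a primitive $4N$-th root of unity whose fourth power is $\zeta$. For $\zeta=\zeta_N$ we take $q^{1/4}=\zeta_{4N}$. Then
\begin{equation}
[(N-j)k]=(-1)^{k-1}[jk],\qquad\text{and}\qquad \theta_{N-k}^2=\theta_k^2\ \text{ if $N$ is even}.\label{equation:reflect}
\end{equation}
Define
\begin{equation*}
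\Omega:=\sum_{k=1}^{N-1}[k]V_k,\qquad G_\pm:=\sum_{k=1}^{N-1}[k]^2\theta_k^{\pm1},\qquad \mathcal{D}:=G_+G_-=\sum_{k=1}^{N-1}[k]^2.
\end{equation*}
Suppose that the homology sphere $M$ is obtained by surgery on $L$, and that the linking matrix of $L$ has $\ell_+$ positive and $\ell_-$ negative eigenvalues. Then
\begin{equation}
J_M(\zeta)=\frac{J_L(\Omega)}{G_+^{\ell_+}G_-^{\ell_-}}.\label{equation:surgery}
\end{equation}
One can always choose $L$ with all framings even \cite{Kap}. In that case the signature $\ell_+-\ell_-$ is a multiple of $8$, and by Casson's theorem on the Rokhlin invariant \cite{AM},
\begin{equation}
(\ell_+-\ell_-)/8\equiv\lambda(M)\pmod 2.\label{equation:rokhlin}
\end{equation}
Alternatively, one can choose $L$ with all linking numbers zero and all framings $\pm1$, see \cite[Section 10]{H}.

We need the symmetry principle of Kirby and Melvin.

\begin{proposition}\cite[4.20]{KM}\label{proposition:symmetry}
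Let $q^{1/4}=\zeta_{4N}$, and let all colors lie between $1$ and $N-1$. Consider a component of framing $f$ and color $k$, and let $w$ be the sum of its linking numbers with the other components of even color. Changing $k$ to $N-k$ multiplies $J_L$ by $i^{(N-2k)f}(-1)^w$.
\end{proposition}

Finally, we record two evaluations. Completing the square in a Gauss sum gives, for every integer $a$ \cite[Section 5]{KM},
\begin{equation}
\sum_{k=1}^{N-1}\theta_k[k][ak]=G_+\theta_a^{-1}[a].\label{equation:gauss}
\end{equation}
For the $0$-framed torus knot $T(a,b)$ and generic $q$, we have \cite{Mo}
\begin{equation}
J_{T(a,b)}(V_k)=q^{-ab(k^2-1)/4}\sum_{j=-(k-1)/2}^{(k-1)/2}q^{bj(aj+1)}[2aj+1],\label{equation:morton}
\end{equation}
where $j$ increases in steps of one.

\section{Technical results for odd colors}\label{section:tech-odd}

Let $\Omega'$ and $G'_\pm$ be the parts of the sums $\Omega$ and $G_\pm$ in which $k$ is odd.

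\begin{lemma}\label{lemma:odd}
Let $q=\zeta_N$, and let surgery on $L$ give a homology sphere.
\begin{enumerate}
\item If $N$ is even and all framings are even, then $J_L(\Omega)=J_L(\Omega')$.
\item If $N\in\{5,10\}$, all linking numbers are zero, and all framings are $\pm1$, then \textup{(\ref{equation:surgery})} holds with $\Omega'$ and $G'_\pm$ in place of $\Omega$ and $G_\pm$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lemma:odd}]
For (1), fix a non-empty set $I$ of components, and consider the colorings whose even colors occur exactly on $I$. Modulo $2$ the linking matrix is invertible and has zero diagonal. Hence some component has odd total linking number with the members of $I$ other than itself. On that component the involution $k\mapsto N-k$ preserves $[k]$ and the parity of $k$, and by Proposition \ref{proposition:symmetry} it changes the sign of $J_L$. These colorings therefore contribute zero.

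For (2), the factor in Proposition \ref{proposition:symmetry} is $i^{\pm(N-2k)}$. If $N=10$, it equals $-1$ for even $k$, so the even colors cancel in $J_L(\Omega)$ and in $G_\pm$. If $N=5$, it equals $\mp i$ for odd $k$, and the involution exchanges odd and even colors. Passing from $\Omega'$ to $\Omega$ on a component of framing $\pm1$ then gives the factor $1\mp i$. Likewise $G_\pm=(1\mp i)G'_\pm$, so these factors cancel in (\ref{equation:surgery}).
\end{proof}

Write $\langle L\rangle_q:=J_L(V_3)\in\Z[q^{\pm1}]$.

\begin{lemma}\label{lemma:kauffman}
Let $L$ be a framed link.
\begin{enumerate}
\item If all framings are even, then $\langle L\rangle_{\zeta_8}$ is real.
\item If $\xi$ is a primitive fifth root of unity, then $\langle L\rangle_{-\xi^2}=\langle L\rangle_\xi^2$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lemma:kauffman}]
For non-zero $a$ and $z$, let $D_L(a,z)$ be the Dubrovnik form of the Kauffman polynomial \cite{Kau}. It is the unique invariant of unoriented framed links that satisfies
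\begin{equation*}
D_{L_+}-D_{L_-}=z(D_{L_0}-D_{L_\infty}),
\end{equation*}
equals $1$ on the empty link, is multiplied by $a$ when a positive curl is added, and is multiplied by $1+(a-a^{-1})/z$ when a distant trivial circle is added. The braiding on $V_3\otimes V_3=V_5\oplus V_3\oplus V_1$ has eigenvalues $q$, $-q^{-1}$, $q^{-2}$, and so \cite{Tu}
\begin{equation}
\langle L\rangle_q=D_L(q^2,q-q^{-1}).\label{equation:dubrovnik}
\end{equation}

For (1), uniqueness gives $D_L(-a,-z)=(-1)^cD_L(a,z)$, where $c$ is the number of crossings in a diagram with the blackboard framing. The number $c$ has the parity of the sum of the framings, so it is even. Replacing $q=\zeta_8$ by its complex conjugate changes the signs of both arguments in (\ref{equation:dubrovnik}), and hence leaves $\langle L\rangle_q$ unchanged.

For (2), let $\beta_L$ be the Kauffman bracket in the variable $A$, equal to $1$ on the empty link. From $\beta_{L_\pm}=A^{\pm1}\beta_{L_0}+A^{\mp1}\beta_{L_\infty}$ we obtain
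\begin{align*}
\beta_{L_+}-\beta_{L_-}&=(A-A^{-1})(\beta_{L_0}-\beta_{L_\infty}),\\
\beta_{L_+}^2-\beta_{L_-}^2&=(A^2-A^{-2})(\beta_{L_0}^2-\beta_{L_\infty}^2).
\end{align*}
A positive curl multiplies $\beta_L$ by $-A^3$, and a trivial circle multiplies it by $-A^2-A^{-2}$. As in \cite{Li}, it follows that
\begin{equation*}
\beta_L=D_L(-A^3,A-A^{-1}),\qquad \beta_L^2=D_L(A^6,A^2-A^{-2}).
\end{equation*}
Take $A=-\xi^{-1}$. By (\ref{equation:dubrovnik}), the right-hand sides become $\langle L\rangle_\xi$ and $\langle L\rangle_{-\xi^2}$.
\end{proof}

\section{Technical results for torus knots}\label{section:tech-torus}

Let $\Phi_d$ be the $d$-th cyclotomic polynomial and $\varphi$ Euler's function. For a root of unity $x$ of order $d\ge2$, define
\begin{equation*}
u(x):=\frac{c(d)}{|1-x|},\qquad c(d):=\Phi_d(1)^{1/\varphi(d)}.
\end{equation*}
Recall that $\Phi_d(1)=p$ if $d$ is a power of a prime $p$, and $\Phi_d(1)=1$ otherwise. Hence $c(2)=2$, and $1\le c(d)\le\sqrt3$ for $d\ge3$.

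Fix a positive integer $b$. For $r\ge1$, let $K_r$ be the connected sum of $2r$ copies of each of the knots $T(a,b)$ with $1\le a\le b$ and $\gcd(a,b)=1$. We write $t:=2r\varphi(b)$.

\begin{lemma}\label{lemma:torus}
Let $q=\zeta$ have order $N\ge2$, with $4N\mid b$. For $1\le k<N$ and $\gcd(a,b)=1$, we have
\begin{equation}
J'_{T(a,b)}(k)=\frac{[ak]}{[a][k]},\qquad J'_{K_r}(k)=\Big(\frac{u(\zeta^k)}{u(\zeta)}\Big)^{t}.\label{equation:torus}
\end{equation}
If $M$ is obtained by $(+1)$-surgery on $T(a,b)$, then $J_M(\zeta)=\zeta^{-(a^2-1)/4}$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lemma:torus}]
Since $q^{b/4}=1$, the powers of $q$ displayed in (\ref{equation:morton}) are all $1$. Pairing $j$ with $-j$ gives $\sum_j[2aj+1]=\sum_jq^{aj}=[ak]/[a]$, which is the first formula. In particular $J'_{T(a,b)}(k)$ is real. If $x$ has order $d\ge2$ with $d\mid b$, then $\prod_a|1-x^a|=c(d)^{\varphi(b)}$, where $a$ runs over the units modulo $b$. This gives the second formula. The last assertion follows from the first formula, (\ref{equation:surgery}), and (\ref{equation:gauss}).
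\end{proof}

We call $N$ \emph{regular} if $N\ge5$ and $N\ne6,10$. Note that $8$ is regular. For regular $N$, put
\begin{equation*}
\rho_N:=\max\Big\{\frac{u(\zeta_N^\kappa)}{u(\zeta_N)}:\ 2\le\kappa\le N/2,\ \text{with $\kappa$ odd if $N$ is even}\Big\}.
\end{equation*}
Let $\zeta$ have order $N$. As $k$ runs over the odd colors below $N$, the power $\zeta^k$ runs, up to inversion, over $\zeta_N$ and the $\zeta_N^\kappa$ in this definition. We call an odd color $k<N$ \emph{subdominant} for $\zeta$ if $u(\zeta^k)=\rho_Nu(\zeta_N)$. For even integers $f$ we define, at $q=\zeta_N$,
\begin{equation*}
E_N(f):=\sum_{k\text{ subdominant for }\zeta_N}[k]^2(\theta_k^f-1).
\end{equation*}
We also put $g_\kappa(\alpha):=|\sin(\kappa\alpha)/\sin\alpha|$.

\begin{lemma}\label{lemma:sine}
If $2\le\kappa\le N/2$ and $2\le s\le N-2$, then $g_\kappa(\pi s/N)<g_\kappa(\pi/N)$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lemma:sine}]
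By symmetry we may assume $s\le N/2$. The function $g_\kappa$ decreases strictly on $(0,\pi/\kappa]$. For $\pi/\kappa\le\alpha\le\pi/2$ we have
\begin{equation*}
g_\kappa(\alpha)\le\frac1{\sin(\pi/\kappa)}<\frac1{\sin(\pi/2\kappa)}=g_\kappa\Big(\frac{\pi}{2\kappa}\Big)\le g_\kappa\Big(\frac{\pi}{N}\Big).\qedhere
\end{equation*}
\end{proof}

\begin{proposition}\label{proposition:weights}
Let $N$ be regular.
\begin{enumerate}
\item If $x^N=1$ and $x\ne1,\zeta_N^{\pm1}$, then $u(x)<u(\zeta_N)$. In particular $0<\rho_N<1$.
\item If $N'\ne N$ is regular, then $\rho_{N'}\ne\rho_N$.
\item If $N\ne8$, then $E_N(f)$ and $E_N(-f)$ are linearly independent functions of the even integer $f$. For $N=8$ we have $E_8(2)<0$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Proposition \ref{proposition:weights}]
We work at $q=\zeta_N$, where $[\kappa]=g_\kappa(\pi/N)$ increases with $\kappa$ for $1\le\kappa\le N/2$. If $\zeta_N^\kappa$ has order $d$, then
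\begin{equation}
\frac{u(\zeta_N^\kappa)}{u(\zeta_N)}=\frac{c(d)}{c(N)[\kappa]}.\label{equation:ratio}
\end{equation}

We begin with (1). For $N=5$ the only ratio to consider is $1/[2]<1$. For $N\ge7$ we have $[2]>\sqrt3$ and $[3]=[2]^2-1>2$, and $d=2$ forces $\kappa\ge3$. Thus (\ref{equation:ratio}) is less than $1$ for $2\le\kappa\le N/2$.

For (2), let $\kappa$ attain the maximum $\rho_N$, and put $p:=2\varphi(N)\varphi(N')$. By (\ref{equation:ratio}), $\rho_N^{-p}$ is a rational multiple of $g_\kappa(\pi/N)^p\in\Q(\zeta_N)$. The automorphism $\zeta_N\mapsto\zeta_N^s$ sends the latter number to $g_\kappa(\pi s/N)^p$. By Lemma \ref{lemma:sine}, it fixes that number only when $s\equiv\pm1\pmod N$. Hence $\rho_N^p$ generates the maximal real subfield of $\Q(\zeta_N)$, and similarly for $N'$.

That subfield has conductor $N/2$ if $N\equiv2\pmod4$, and conductor $N$ otherwise. So $\rho_N=\rho_{N'}$ forces $\{N,N'\}=\{n,2n\}$ with $n$ odd, and regularity gives $n\ge7$. Taking $\kappa=2$ shows that
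\begin{equation*}
\rho_n\ge\frac{1}{2\cos(\pi/n)}>\frac12.
\end{equation*}
At order $2n$, with $\kappa$ odd, we have $d\equiv2\pmod4$. The ratio (\ref{equation:ratio}) is then at most $1/[3]<1/2$ if $d>2$, and it is $2\sin(\pi/2n)<\pi/7<1/2$ if $d=2$. Hence $\rho_{2n}<1/2<\rho_n$.

For (3), we first locate the $\kappa$ that attain $\rho_N$. We use the fact that, for $j<5$, the quotient $\sin(5\alpha)/\sin(j\alpha)$ decreases on $(0,\pi/5)$.

Let $N$ be odd. If $N$ is prime, then $\kappa=2$ by (\ref{equation:ratio}). If $N$ is composite, then $\kappa\in\{2,3\}$. Indeed, $\kappa=4$ gives the same $d$ as $\kappa=2$, and so a smaller ratio. If $\kappa\ge5$, then $N\ge15$ and
\begin{equation*}
\frac{[\kappa]}{[2]}\ge\frac{\sin(\pi/3)}{\sin(2\pi/15)}>2>c(d).
\end{equation*}

Let $N$ be even, so that $d$ is even. If $N\ge20$, then $u(\zeta_N^3)>1=u(-1)=u(\pm i)$, which excludes $d=2,4$. For the remaining $\kappa\ge5$ we have
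\begin{equation*}
\frac{[\kappa]}{[3]}\ge\frac{\sin(\pi/4)}{\sin(3\pi/20)}>2^{1/4}\ge c(d).
\end{equation*}
Hence $\kappa=3$. For the smaller orders, direct evaluation gives $\kappa=3$ for $N=8,12,16$, then $\kappa=7$ for $N=14$, and $\kappa\in\{3,9\}$ for $N=18$.

Now let $k$ and $l$ be subdominant for $\zeta_N$, possibly equal. Each has the form $\kappa$ or $N-\kappa$ for a $\kappa$ in the lists above. If $N$ is odd, then $(\theta_k\theta_l)^4=\zeta_N^{k^2+l^2-2}$ is one of $\zeta_N^6$, $\zeta_N^{11}$, $\zeta_N^{16}$, and it is $\zeta_N^6$ when $N=11$. So it is not $1$. If $N$ is even, then (\ref{equation:reflect}) gives $\theta_k^2=\zeta_N^4$, except that $\theta_k^2=\zeta_{14}^{24}$ for $N=14$. In every case with $N\ne8$ we conclude that
\begin{equation*}
\theta_k^2\theta_l^2\ne1.
\end{equation*}
Thus the sets $\{\theta_k^2\}$, $\{\theta_k^{-2}\}$, and $\{1\}$ are pairwise disjoint. Distinct exponential functions of $f/2$ are linearly independent, and the coefficients $[k]^2$ are positive. This proves the claim for $N\ne8$. For $N=8$ we have $\theta_k^2=-1$, so $E_8(2)<0$.
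\end{proof}

We can now define our family of manifolds. Let $f$ be even, $m\ge0$, and $r\ge1$. Start with an $f$-framed unknot, called the \emph{center}, together with $m$ parallel $0$-framed meridians. Add a small $0$-framed meridian to each of these $m+1$ components, and then tie $K_r$ into all $2m+2$ components. Let $M(f,m,r)$ be the result of surgery on this link. The linking matrix has the block form
\begin{equation*}
\begin{pmatrix}*&I_{m+1}\\ I_{m+1}&0\end{pmatrix},
\end{equation*}
so $M(f,m,r)$ is a homology sphere and $\ell_+=\ell_-=m+1$.

\begin{proposition}\label{proposition:asymptotic}
Let $\zeta$ have regular order $N$, with $4N\mid b$, and put $e:=\gcd(2,N)$. Fix $f$ and $m$. Then $J_{M(f,m,r)}(\zeta)\ne0$ for large $r$, and as $r\to\infty$,
\begin{equation}
\frac{J_{M(f,m,r)}(\zeta)}{J_{M(0,m,r)}(\zeta)}=\eta_\zeta^f\Big(1+\big(C_\zeta(f,m)+o(1)\big)\rho_N^{\,t}\Big),\label{equation:asymptotic}
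\end{equation}
where $\eta_\zeta$ is a root of unity and $C_\zeta(f,m)$ is a constant. If $\zeta=\zeta_N^{\pm1}$, then $\eta_\zeta=1$ and $C_\zeta(f,m)=E_N(\pm f)/e$. Otherwise $C_\zeta(f,m)\to0$ as $m\to\infty$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{proposition:asymptotic}]
Choose an odd $s$ with $1\le s<N$ and $\zeta^s=\zeta_N^{\pm1}$, taking $s=1$ if $\zeta=\zeta_N^{\pm1}$. Then $s$ is prime to $N$, and exactly $e$ of the two colors $s$, $N-s$ are odd. For $1\le k<N$, put
\begin{equation*}
v(k):=\Big(\frac{u(\zeta^k)}{u(\zeta_N)}\Big)^t,\qquad S(k):=\frac{[sk]}{[k]}\ne0.
\end{equation*}
Both functions are invariant under $k\mapsto N-k$. We have $v(s)=v(N-s)=1$, and by Proposition \ref{proposition:weights}(1) every other $v(k)$ tends to $0$. By (\ref{equation:torus}), $J'_{K_r}(k)=v(k)/v(1)$.

We evaluate (\ref{equation:surgery}) by removing the meridians one at a time, starting with the outermost ones. The result is
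\begin{equation}
J_{M(f,m,r)}(\zeta)=\frac{1}{(\mathcal{D}v(1)^2)^{m+1}}\sum_{k=1}^{N-1}\theta_k^f\,[k]^2v(k)A(k)B(k)^m,\label{equation:family}
\end{equation}
where
\begin{equation*}
A(k):=\sum_{j=1}^{N-1}[j]v(j)\frac{[jk]}{[k]},\qquad B(k):=\sum_{j=1}^{N-1}[j]v(j)A(j)\frac{[jk]}{[k]}.
\end{equation*}
By (\ref{equation:reflect}), the substitution $j\mapsto N-j$ shows that $A(k)=0$ for even $k$. For odd $k$, the same formula gives
\begin{equation}
A(k)\to2[s]S(k),\qquad B(k)\to2e[s]^2S(s)S(k).\label{equation:limits}
\end{equation}
The weight $p(k):=[k]^2v(k)A(k)B(k)^m$ therefore vanishes for even $k$, and for odd $k$ it satisfies
\begin{equation*}
p(k)=v(k)\big(\gamma[k]^2S(k)^{m+1}+o(1)\big),
\end{equation*}
where $\gamma\ne0$ does not depend on $k$ or $r$.

If $N$ is even, then $\theta_{N-s}^f=\theta_s^f$, because $f$ is even. So for every $N$ the sum in (\ref{equation:family}) tends to $e\gamma\theta_s^f[s]^2S(s)^{m+1}$, which is not zero. Put $\eta_\zeta:=\theta_s$. The left-hand side of (\ref{equation:asymptotic}) equals
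\begin{equation*}
\eta_\zeta^f\bigg(1+\frac{\sum_kp(k)\big((\theta_k/\theta_s)^f-1\big)}{\sum_kp(k)}\bigg).
\end{equation*}
The colors $s$ and $N-s$ contribute nothing to the numerator. Among the other odd colors, the subdominant ones have $v(k)=\rho_N^{\,t}$, and the rest have $v(k)=o(\rho_N^{\,t})$. This proves (\ref{equation:asymptotic}) with
\begin{equation*}
C_\zeta(f,m)=\frac1e\sum_{k\text{ subdominant for }\zeta}\frac{[k]^2}{[s]^2}\Big(\frac{S(k)}{S(s)}\Big)^{m+1}\Big(\frac{\theta_k^f}{\theta_s^f}-1\Big).
\end{equation*}

If $\zeta=\zeta_N^{\pm1}$, then $s=1$, and this is $E_N(\pm f)/e$. Otherwise $2\le s\le N-2$. Writing $\zeta^k=\zeta_N^{\pm\kappa}$ with $2\le\kappa\le N/2$, we find from Lemma \ref{lemma:sine} that
\begin{equation*}
\Big|\frac{S(k)}{S(s)}\Big|=\frac{|1-\zeta_N^{\kappa s}|}{|1-\zeta_N^{\kappa}|}\cdot\frac{|1-\zeta_N|}{|1-\zeta_N^{s}|}=\frac{g_\kappa(\pi s/N)}{g_\kappa(\pi/N)}<1.
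\end{equation*}
Hence $C_\zeta(f,m)\to0$ as $m\to\infty$.
\end{proof}

\section{Proofs of identity (\ref{equation:eighth}) and Corollary \ref{corollary:conjecture}}\label{section:eighth}

Let $q=\zeta_8$, and present $M$ by a link $L$ with even framings. By Lemma \ref{lemma:odd}(1) and (\ref{equation:recurrence}), $J_L(\Omega)$ is a real linear combination of numbers $\langle L'\rangle_{\zeta_8}$, where each $L'$ consists of parallel copies of components of $L$. All framings of $L'$ are even, so $J_L(\Omega)$ is real by Lemma \ref{lemma:kauffman}(1).

Next we compute the denominator of (\ref{equation:surgery}). We have $\theta_{8-k}=(-1)^k\theta_k$, so the odd terms of $G_+$ cancel. Since $[4]^2=2[2]^2$, the even terms give
\begin{equation*}
G_+=2[2]^2q^{3/4}(1+q^3)=4[2]^2\cos(3\pi/8)\,\zeta_{32}^9.
\end{equation*}
The number $G_-$ is the complex conjugate of $G_+$. Writing $\ell_+-\ell_-=8n$, we obtain
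\begin{equation*}
G_+^{\ell_+}G_-^{\ell_-}=|G_+|^{\ell_++\ell_-}\,i^{n}.
\end{equation*}
By (\ref{equation:surgery}) and (\ref{equation:rokhlin}), it follows that
\begin{equation}
J_M(\zeta_8)\in i^{\lambda(M)}\R.\label{equation:real}
\end{equation}
In view of (\ref{equation:old-2}), this is (\ref{equation:eighth}) for $\zeta=\zeta_8$. The other primitive eighth roots follow by Galois conjugation.

By (\ref{equation:real}), the number $\tilde\tau_8(M)-1=i^{\lambda(M)}J_M(\zeta_8)-1$ lies in $\Z[\zeta_8]\cap\R=\Z[\sqrt2]$. By Proposition \ref{proposition:habiro}, it is divisible by $(1-\zeta_8)^5$. Now $(1-\zeta_8)^2$ and $\sqrt2$ generate the same ideal, so non-zero elements of $\Z[\sqrt2]$ have even valuation at the prime $(1-\zeta_8)$. Therefore
\begin{equation*}
\tilde\tau_8(M)-1\in(\sqrt2)^3\,\Z[\sqrt2]=4\Z+2\sqrt2\,\Z,
\end{equation*}
which is Corollary \ref{corollary:conjecture}.

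\section{Proof of identity (\ref{equation:tenth})}\label{section:tenth}

Put $y:=V_3$, and indicate the value of $q$ by a superscript. At $q=\xi$ we have $[5]=0$, so $J_L^\xi$ vanishes when one of its arguments is a multiple of $V_5=y^2-y-1$. On odd colors, $J_L^\xi$ is therefore a multilinear form on the algebra
\begin{equation*}
F:=\CC[y]/(y^2-y-1).
\end{equation*}
Let $\Delta:\CC[y]\to F\otimes F$ be the algebra homomorphism with $\Delta(y)=y\otimes y$. For every framed link $L$ and all $p_1,\dots,p_\ell\in\CC[y]$, we have
\begin{equation}
J_L^{-\xi^2}(p_1,\dots,p_\ell)=(J_L^\xi\otimes J_L^\xi)(\Delta p_1,\dots,\Delta p_\ell).\label{equation:double}
\end{equation}
Indeed, both sides are multilinear, and for monomials this is Lemma \ref{lemma:kauffman}(2) applied to parallel copies of the components of $L$.

From (\ref{equation:recurrence}) we compute
\begin{equation*}
\Delta V_1=\Delta V_9=1\otimes1,\qquad \Delta V_3=\Delta V_7=y\otimes y,\qquad \Delta V_5=y\otimes1+1\otimes y.
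\end{equation*}
Let $\delta$ be the value of $[3]$ at $q=\xi$, so that $\Omega'=1+\delta y$ there. Applying (\ref{equation:double}) to the unknot shows that at $q=-\xi^2$,
\begin{equation*}
[1]=[9]=1,\qquad [3]=[7]=\delta^2,\qquad [5]=2\delta.
\end{equation*}
Thus $\Delta$ sends the element $\Omega'$ at $q=-\xi^2$ to $2(1+\delta y)\otimes(1+\delta y)$, and (\ref{equation:double}) gives
\begin{equation*}
J_L^{-\xi^2}(\Omega')=2^{\ell}J_L^{\xi}(\Omega')^2.
\end{equation*}
In particular, taking the $(\pm1)$-framed unknots, we see that $G'_\pm$ at $-\xi^2$ is twice the square of $G'_\pm$ at $\xi$.

Now present $M$ as in Lemma \ref{lemma:odd}(2). By Galois conjugation, the formula in that lemma holds at all primitive fifth and tenth roots of unity. Since $\ell=\ell_++\ell_-$, the powers of $2$ cancel, and we arrive at (\ref{equation:tenth}).

\section{Proof of Theorem \ref{theorem:main}}\label{section:main}

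The listed polynomials lie in the ideal by (\ref{equation:old-1}), (\ref{equation:old-2}), and Theorem \ref{theorem:identities}. Let $Z$ be the set of all roots of unity of regular order, with $\zeta_8^{-1}$ and $\zeta_8^{-3}$ removed. Modulo the listed polynomials, every polynomial is a linear combination of the monomials
\begin{equation}
X_i^{\varepsilon}\prod_{\zeta\in Z}X_\zeta^{n_\zeta},\qquad\varepsilon\in\{0,1\},\quad n_\zeta\ge0.\label{equation:monomials}
\end{equation}
We must show that these monomials define linearly independent functions of $M$.

Each of the functions is multiplicative under connected sum and equals $1$ on $S^3$. Distinct functions with these two properties are linearly independent, by Dedekind's lemma on characters, whose usual proof allows the value zero. It is therefore enough to show that different monomials define different functions.

Suppose that the exponents $(\varepsilon,n)$ and $(\varepsilon',n')$ define the same function. Let $\mathcal{N}$ be the finite set of orders of the $\zeta\in Z$ that occur in either monomial. Choose $b$ divisible by $16$ and by $4N$ for all $N\in\mathcal{N}$.

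Assume first that $n=n'$. Choose $a\equiv3\pmod8$ prime to $b$, and let $M$ be the $(+1)$-surgery on $T(a,b)$. By Lemma \ref{lemma:torus}, we have $J_M(i)=-1$, and $J_M(\zeta)\ne0$ at all orders in $\mathcal{N}$. Hence $\varepsilon=\varepsilon'$.

Assume now that $n\ne n'$, and put $\nu:=2(n-n')$. Squaring removes $X_i$, so
\begin{equation}
\prod_\zeta J_M(\zeta)^{\nu_\zeta}=1\label{equation:relation}
\end{equation}
for every $M$ such that $J_M$ vanishes at no root of unity with order in $\mathcal{N}$. By Proposition \ref{proposition:weights}(2), among the orders in the support of $\nu$ there is exactly one order $N$ for which $\rho_N$ is largest. After applying a Galois automorphism to (\ref{equation:relation}), we may assume that $\nu_{\zeta_N}\ne0$. The support of $\nu$ still contains at most one root from each pair of mutually inverse primitive eighth roots. So if $N=8$, then $\nu_{\zeta_8^{-1}}=0$.

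Fix an even $f$ and $m\ge0$. By Proposition \ref{proposition:asymptotic}, relation (\ref{equation:relation}) applies to $M(f,m,r)$ and $M(0,m,r)$ for all large $r$. Dividing one instance by the other and inserting (\ref{equation:asymptotic}) yields
\begin{equation*}
\Big(\prod_\zeta\eta_\zeta^{f\nu_\zeta}\Big)\bigg(1+\Big(\sum_{\zeta\text{ of order }N}\nu_\zeta C_\zeta(f,m)+o(1)\Big)\rho_N^{\,t}\bigg)=1.
\end{equation*}
Letting $r\to\infty$, we see first that the product in front equals $1$, and then that
\begin{equation*}
\sum_{\zeta\text{ of order }N}\nu_\zeta C_\zeta(f,m)=0.
\end{equation*}
This holds for every $m$. Letting $m\to\infty$, we are left with
\begin{equation*}
\nu_{\zeta_N}E_N(f)+\nu_{\zeta_N^{-1}}E_N(-f)=0\qquad\text{for all even }f.
\end{equation*}
Since $\nu_{\zeta_N}\ne0$, this contradicts Proposition \ref{proposition:weights}(3), both for $N\ne8$ and for $N=8$. The theorem follows.

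\section{Proofs of Theorems \ref{theorem:density} and \ref{theorem:span}}\label{section:more}

\begin{proof}[Proof of Theorem \ref{theorem:density}]
The orders $1$, $2$, $3$, $4$, $6$ are settled by (\ref{equation:old-1}) and (\ref{equation:old-2}). By (\ref{equation:tenth}) we have $J_M(\zeta_{10})=J_M(\zeta_5^{-1})^2$, so the case $N=10$ follows from the case $N=5$. We may thus assume that $N$ is regular. Let $q=\zeta_N$ and $b=4N$. Let $\Sigma$ be the closure in $\CC^*$ of the set of non-zero values $J_M(\zeta_N)$. It is closed under multiplication.

We first show that $\Sigma$ has elements on both sides of the unit circle. In the notation of the proof of Proposition \ref{proposition:asymptotic}, we have $s=1$ and $v(1)=1$. By (\ref{equation:family}) and (\ref{equation:limits}), the values $J_{M(0,0,r)}(\zeta_N)$ tend to $2e/\mathcal{D}$. This number lies in $(0,1)$, because $\mathcal{D}>4$. If we tie an arbitrary knot $K$ into the center in place of $K_r$, the same calculation gives the limit
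\begin{equation}
\frac{2}{\mathcal{D}}\sum_{k<N,\ k\text{ odd}}[k]^2J'_K(k).\label{equation:splice}
\end{equation}
For odd $p$, formula (\ref{equation:morton}) gives
\begin{equation*}
|J_{T(2,p)}(V_3)|=\big|[5]q^{3p}-[3]q^p+1\big|.
\end{equation*}
None of $q^2$, $q^4$, $q^6$ equals $1$, so the mean square of this expression over the odd residues $p$ modulo $2N$ is $[5]^2+[3]^2+1$. Hence some $T=T(2,p)$ has $|J'_T(3)|>1$. Let $K$ be the connected sum of $n$ copies of $T$ and $n$ copies of its mirror image. Then $J'_K(k)=|J'_T(k)|^{2n}$, and (\ref{equation:splice}) exceeds $1$ for large $n$.

Next we show that $\Sigma$ is a group. Given $z\in\Sigma$, choose $w\in\Sigma$ with $|w|\ne1$ and $\log|z|\cdot\log|w|\le0$. The group $\CC^*/w^{\Z}$ is compact, so $z^nw^j\to1$ along some sequence of pairs of integers with $n\to\infty$. Comparing absolute values shows that eventually $j\ge0$. Thus $z^{-1}=\lim z^{n-1}w^j$ lies in $\Sigma$.

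It follows that $\Sigma$ contains the quotients (\ref{equation:asymptotic}), which have the form
\begin{equation*}
z_r=1+\big(E_N(f)/e+o(1)\big)\rho_N^{\,t}.
\end{equation*}
Raising $z_r$ to the power $\lfloor ex\rho_N^{-t}\rfloor$ and letting $r\to\infty$, we find that $\exp(xE_N(f))\in\Sigma$ for all real $x$ and all even $f$.

The numbers $E_N(f)$ and $E_N(-f)$ are complex conjugates. If $N\ne8$, Proposition \ref{proposition:weights}(3) provides an $f$ for which they are not real, and then their real part is negative by the definition of $E_N$. They span $\CC$ over $\R$, so $\Sigma=\CC^*$. If $N=8$, then $E_8(2)<0$ shows that $\Sigma$ contains all positive reals. By Lemma \ref{lemma:torus} with $a=3$, it also contains $-i$. Together with (\ref{equation:real}), this gives $\Sigma=(\R\cup i\R)\setminus\{0\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:span}]
Let $\mathbb{K}$ be the field named in the statement. It contains the span, by Corollary \ref{corollary:conjecture} when $N=8$. If the span were smaller than $\mathbb{K}$, the trace form would provide a non-zero $\alpha\in\mathbb{K}$ with
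\begin{equation*}
\sum_{\sigma:\mathbb{K}\to\CC}\sigma(\alpha)\big(\sigma(\tilde\tau_N(M))-1\big)=0\qquad\text{for all }M.
\end{equation*}
The functions $\sigma\circ\tilde\tau_N$ are multiplicative under connected sum. Their $N$-th powers are the functions $J_M(\zeta)^N$, where $\zeta$ runs over the primitive $N$-th roots of unity, or over $\zeta_8$ and $\zeta_8^3$ when $N=8$. Using (\ref{equation:tenth}) when $N=10$, we see that these powers are given by distinct non-constant monomials (\ref{equation:monomials}). By Section \ref{section:main}, the functions $\sigma\circ\tilde\tau_N$ and the constant $1$ are therefore pairwise distinct. The displayed relation now contradicts Dedekind's lemma.
\end{proof}

\end{document}
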